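\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3.5cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SQC}{\mathcal{SQC}}
\newcommand{\by}{\boldsymbol y}

\title[Periodic Lyapunov forms and infinite tensor products]{Periodic Lyapunov forms and similarity to contraction semigroups on infinite tensor products}
\author{Claude}
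\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D03, 47A65; Secondary 47A80}
\keywords{similarity, contraction semigroups, Lyapunov forms, infinite tensor products}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Oliva-Maza and Tomilov that similarity to a contraction semigroup splits over infinite tensor products. The main device is an explicit quadratic form which depends periodically on time and decreases along orbits. Its mean is the square of a contractive norm. The same formula proves their low-regularity similarity theorem for a single semigroup, without dilations and with a smaller bound for the similarity constant. Both incomplete and complete tensor products are covered, and no measurability is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the theory of Hilbert space contractions applies to any semigroup that becomes contractive after a change of inner product. Deciding whether such an inner product exists is hard, since one choice has to serve all times at once. By an example of Chernoff \cite{Chernoff}, even exponential stability is not enough.

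A \emph{semigroup} on a Hilbert space $H$ will mean a family $\cT=(T(t))_{t\ge0}\subset\cL(H)$ with $T(0)=I$ and $T(s+t)=T(s)T(t)$. No regularity in $t$ is implied. Its similarity constant is
\[
\cC(\cT):=\inf\bigl\{\|R\|\,\|R^{-1}\|:\ R\in\cL(H)\text{ invertible},\ \|RT(t)R^{-1}\|\le1\text{ for all }t\ge0\bigr\},
\]
and $\SC(H)$ is the class of semigroups with $\cC(\cT)<\infty$. For $d\in\RR$ put $e_d\cT:=(e^{dt}T(t))_{t\ge0}$. We write $\cT\in\SQC(H)$ if $e_d\cT\in\SC(H)$ for some $d$.

The results treated here are due to Oliva-Maza and Tomilov. In \cite{OT0} they showed that a $C_0$-semigroup in $\SQC(H)$ lies in $\SC(H)$ as soon as one operator $T(\tau)$, $\tau>0$, is similar to a contraction. Their proof factors $\cT$ through a nilpotent semigroup for small times and through a unitary group for large times, joins the two factorizations, and applies a criterion of Holbrook type \cite{Hol71,Hol73}. In \cite{OT1} they proved that membership in $\SC$ passes from a finite tensor product to its suitably rescaled factors. In \cite{OT2} they removed the continuity assumption from the first result, by means of a unitary dilation and a quotient norm on finitely supported functions, and used this to extend the second result to infinite tensor products. Our purpose is to give a simpler proof of these two theorems of \cite{OT2}.

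\subsection{Main results}

The first result, Theorem~\ref{thm:single}, concerns one semigroup. Suppose that $\|T(t)\|_1\le e^{\lambda t}$ for all $t\ge0$ and $\|T(\tau)\|_2\le1$, where $\|\cdot\|_1$ and $\|\cdot\|_2$ are Hilbertian norms with $\|\cdot\|\le\|\cdot\|_j\le C_j\|\cdot\|$. Then $\cT\in\SC(H)$ and
\[
\cC(\cT)\le C_1e^{\lambda\tau}+2C_2\sup_{0\le t\le\tau}\|T(t)\|^2 .
\]
This is the first in a sequence of bounds, one of which improves the estimates of \cite[Theorem~3.5 and Proposition~3.7]{OT2}.

The main result, Theorem~\ref{thm:main}, is the splitting theorem \cite[Theorem~7.3]{OT2}. Let $\cT$ be a nonzero incomplete tensor product of semigroups $\cT_n$, each locally bounded on $(0,\infty)$. Call a real sequence $(d_n)$ \emph{balancing} if $\sum_n|d_n|<\infty$ and $\sum_nd_n=0$. If $\prod_n\cC(e_{d_n}\cT_n)<\infty$ for some balancing sequence, then $\cC(\cT)<\infty$. Conversely, if $\cC(\cT)<\infty$, then $\sup_n\cC(e_{d_n}\cT_n)<\infty$ for some balancing sequence. The versions for $\SQC$ and for complete tensor products are Corollary~\ref{cor:sqc} and Theorem~\ref{thm:complete}.

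\subsection{Methods and organization}

We first allow the contractive norm to depend on time. A periodic family of quadratic forms that decreases along orbits can be written down in one line, see \eqref{eq:E}, and its mean over time is contractive. The only inequality needed to bound it from below is $\|u-v\|^2\le2\|u\|^2+2\|v\|^2$. This replaces the factorizations of \cite{OT0} and the dilation argument of \cite{OT2}.

The construction requires only a decreasing family of forms on a short time interval, and a tensor product supplies such a family for each of its factors. We thus obtain a single estimate, Proposition~\ref{prop:factor}, valid for every factor and at every time scale. The splitting theorem follows either by adjusting finitely many exponents or by letting the scale tend to infinity. The spectral radius formula for infinite products, the estimates on sets of large finitely additive measure, and the second renorming for growth bound zero, all used in \cite{OT2}, are not needed.

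Several ingredients are borrowed. Averaging inner products goes back to Sz.-Nagy \cite{SzN}, and quotient norms in similarity problems to Holbrook \cite{Hol71,Hol73}. From \cite{OT2} we take the use of invariant means in place of integrals, the evaluation of a contractive norm on the vectors $h\otimes S(s)u$, the optimization over a relative weight, and the use of monotone convergence along dyadic times. Step~1 of Proposition~\ref{prop:factor} is a version of Hyers' doubling argument \cite{Hyers}. What is new, to our knowledge, is the periodic family \eqref{eq:E} and the resulting reduction to one estimate. Beyond elementary operator theory, the proofs use only the existence of an invariant mean on $\RR$ and von Neumann's construction of infinite tensor products.

Section~\ref{sec:single} deals with one semigroup, Section~\ref{sec:tensor} computes the norm of an infinite tensor product, and Section~\ref{sec:split} proves the splitting theorems.

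\bigskip
\noindent\textbf{Notation.} Hilbert spaces are complex and nonzero, and $\cL(H)$ is the algebra of bounded operators on $H$. A \emph{form} is a function $h\mapsto B(h,h)$, where $B$ is sesquilinear and positive semidefinite. The indicator function of a set $J$ is $\chi_J$. A semigroup is \emph{nonzero} if $T(t)\ne0$ for some $t>0$. In that case $T(s)\neq0$ for all $s\in[0,t]$.

\section{Periodic Lyapunov forms and the low-regularity similarity theorem}\label{sec:single}

This section contains the only substantial renorming in the paper. We begin with two standard facts (cf.\ \cite{Hol77}). For $1\le C<\infty$, we have $\cC(\cT)\le C$ if and only if there is $Q\in\cL(H)$ with
\begin{equation}\label{eq:Q}
I\le Q\le C^2I,\qquad T(t)^*QT(t)\le Q\quad(t\ge0).
\end{equation}
Moreover,
\begin{equation}\label{eq:closed}
d_j\to d\ \text{ and }\ \cC(e_{d_j}\cT)\le C\ \text{ for all }j\quad\Longrightarrow\quad\cC(e_d\cT)\le C.
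\end{equation}
Both follow by taking $Q=R^*R$ with $\|R^{-1}\|=1$ and passing to a cluster point in the weak operator topology.

We also fix an invariant mean $\mu$ on $\RR$, that is, a positive translation-invariant linear functional on the space of all bounded functions on $\RR$, with $\mu(1)=1$. It exists because abelian groups are amenable \cite{Day}.

\begin{definition}
Let $\Delta\subseteq\RR$ be an interval. Forms $(p_s)_{s\in\Delta}$ on $H$ are a \emph{Lyapunov family} for $\cT$ if
\[
p_{s+t}(T(t)h)\le p_s(h),\qquad h\in H,\quad t\ge0,\quad s,\,s+t\in\Delta.
\]
\end{definition}

The next proposition turns a Lyapunov family on a short interval into a contractive norm. Only the case $k=1$ is needed for tensor products. Larger values of $k$ improve the constant when $\tau$ is large.

\begin{proposition}\label{prop:periodic}
Let $\cT$ be a semigroup on $H$, let $\tau>0$ and $k\in\NN$, and suppose that
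\[
M:=\sup_{0\le t<\tau}\|T(t)\|\qquad\text{and}\qquad m:=\sup_{0\le t\le\tau/k}\|T(t)\|
\]
are finite. Assume that there are
\begin{enumerate}
\item[(i)] a Hilbertian norm with $\|h\|\le\|h\|_2\le C_2\|h\|$ and $\|T(\tau)h\|_2\le\|h\|_2$ for all $h\in H$;
\item[(ii)] a Lyapunov family $(p_s)_{0<s\le\tau/k}$ for $\cT$ and constants $a,b>0$ with
\[
a^2\|h\|^2\le p_s(h)\le b^2\|h\|^2,\qquad h\in H,\quad 0<s\le\tau/k.
\]
\end{enumerate}
Then
\[
\cC(\cT)\le\frac ba+2\sqrt k\,C_2Mm .
\]
\end{proposition}

\begin{proof}
Put $p_s:=0$ for $\tau/k<s\le\tau$, so that $(p_s)$ is a Lyapunov family on $(0,\tau]$. Fix $r>0$. For $0<s\le\tau$ and $x,y\in H$, write $h=T(s)x+y$ and set
\begin{equation}\label{eq:E}
E_s(x,y):=\bigl(\|x\|_2^2-\|T(\tau)x\|_2^2\bigr)+\|T(\tau-s)h\|_2^2+\|T(\tau-s)y\|_2^2+r\,p_s(y).
\end{equation}
By (i), each of the four terms is a form on $H\oplus H$. Define
\[
q_s(h):=\inf\{E_s(x,y):\ T(s)x+y=h\},\qquad h\in H.
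\]
A quotient of a Hilbertian seminorm is Hilbertian, so $q_s$ is a form on $H$. Extend $s\mapsto q_s$ to $\RR$ with period $\tau$.

\smallskip
\noindent\textbf{Step 1. The family $(q_s)_{s\in\RR}$ is Lyapunov.}
Let $0<s\le s+t\le\tau$. If $h=T(s)x+y$, then $T(t)h=T(s+t)x+T(t)y$. In passing from $E_s(x,y)$ to $E_{s+t}(x,T(t)y)$, the first three terms of \eqref{eq:E} are unchanged and the last does not increase. Hence
\begin{equation}\label{eq:lyap}
q_{s+t}(T(t)h)\le q_s(h).
\end{equation}
The same holds for $s=0$ and $0<t\le\tau$, because
\[
q_t(T(t)h)\le E_t(h,0)=\|h\|_2^2\le q_\tau(h)=q_0(h),
\]
where the second inequality comes from the second term of \eqref{eq:E}. Cutting $[s,s+t]$ at the multiples of $\tau$, we obtain \eqref{eq:lyap} for all $s\in\RR$ and $t\ge0$.

\smallskip
\noindent\textbf{Step 2. Two-sided bounds.}
Let $J:=(0,\tau/k]+\tau\ZZ$. The choice $x=0$, $y=h$ gives
\begin{equation}\label{eq:upper}
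q_s(h)\le\bigl(2C_2^2M^2+rb^2\chi_J(s)\bigr)\|h\|^2,\qquad s\in\RR.
\end{equation}
Now let $0<s\le\tau/k$ and $h=T(s)x+y$. Since $T(\tau)x=T(\tau-s)h-T(\tau-s)y$, the two middle terms of \eqref{eq:E} add up to at least $\frac12\|T(\tau)x\|_2^2$. Thus
\[
E_s(x,y)\ge\|x\|_2^2-\tfrac12\|T(\tau)x\|_2^2+r\,p_s(y)\ge\tfrac12\|x\|^2+ra^2\|y\|^2 .
\]
As $\|h\|\le m\|x\|+\|y\|$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:lower}
\chi_J(s)\|h\|^2\le\Bigl(2m^2+\frac1{ra^2}\Bigr)q_s(h),\qquad s\in\RR.
\end{equation}

\smallskip
\noindent\textbf{Step 3. Averaging.}
Define the form $q(h):=k\,\mu\bigl(s\mapsto q_s(h)\bigr)$. By \eqref{eq:lyap} and translation invariance, $q(T(t)h)\le q(h)$ for all $t\ge0$. The line is a disjoint union of $k$ translates of $J$, so $\mu(\chi_J)=1/k$. Applying $k\mu$ to \eqref{eq:upper} and \eqref{eq:lower}, we see that $\sqrt q$ is an equivalent Hilbertian norm and
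\[
\cC(\cT)^2\le\bigl(2kC_2^2M^2+rb^2\bigr)\Bigl(2m^2+\frac1{ra^2}\Bigr).
\]
For $r=\sqrt k\,C_2M/(abm)$ the right-hand side equals $\bigl(b/a+2\sqrt k\,C_2Mm\bigr)^2$.
\end{proof}

\begin{remark}
Formula \eqref{eq:E} can be motivated as follows. There are two obvious ways to join $\|\cdot\|_2^2$ to itself over $[0,\tau]$ while decreasing along orbits, namely $\|T(\tau-s)h\|_2^2$ and $\inf\{\|x\|_2^2:T(s)x=h\}$. The first may be degenerate and the second may be infinite. The form $q_s$ dominates the first, and would equal the second if $y=0$ were imposed. Allowing an error $y$, paid for by $p_s$, removes both defects.
\end{remark}

The low-regularity similarity theorem is a special case of the proposition.

\begin{theorem}\label{thm:single}
Let $\cT$ be a semigroup on $H$, and let $\|\cdot\|_1$, $\|\cdot\|_2$ be Hilbertian norms with $\|\cdot\|\le\|\cdot\|_j\le C_j\|\cdot\|$, $j=1,2$. If $\lambda,\tau>0$ and
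\[
\|T(t)\|_1\le e^{\lambda t}\quad(t\ge0),\qquad\|T(\tau)\|_2\le1,
\]
then $\cT\in\SC(H)$. For every $k\in\NN$,
\begin{equation}\label{eq:bound}
\cC(\cT)\le C_1e^{\lambda\tau/k}+2\sqrt k\,C_2\sup_{0\le t<\tau}\|T(t)\|\sup_{0\le t\le\tau/k}\|T(t)\| .
\end{equation}
\end{theorem}

\begin{proof}
The suprema are finite since $\|T(t)\|\le C_1e^{\lambda t}$. Apply Proposition~\ref{prop:periodic} with $p_s(h)=e^{-2\lambda s}\|h\|_1^2$, $a=e^{-\lambda\tau/k}$ and $b=C_1$.
\end{proof}

\begin{remark}
Take $k=\lceil\tau\rceil$. Then $\tau/k\le1$ and $k\le2\max\{1,\tau\}$, so \eqref{eq:bound} gives
\[
\cC(\cT)\le C_1e^{\lambda}+2\sqrt2\,C_2\max\{1,\sqrt\tau\}\sup_{0\le t<\tau}\|T(t)\|\sup_{0\le t\le1}\|T(t)\| .
\]
With the larger number $\sinh(2\lambda)/\lambda$ in place of $e^\lambda$, the right-hand side is still at most the bound of \cite[Proposition~3.7]{OT2}. By the Cauchy--Schwarz inequality it is also at most the bound $M_1M_2$ of \cite[Theorem~3.5]{OT2}.
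\end{remark}

\section{Infinite tensor products and their norms}\label{sec:tensor}

We need little about infinite tensor products: a formula for the norm, and the possibility of splitting off finitely many factors. After recalling the definitions, we prove both directly.

\subsection{Definitions}

Let $(H_n)_{n\in\NN}$ be Hilbert spaces. We use the following facts from von Neumann's paper \cite{vN}.

Each sequence $h_n\in H_n$ for which $\prod_n\|h_n\|$ converges unconditionally to a finite value defines an \emph{elementary tensor} $\otimes_nh_n$. These tensors span a dense subspace of the \emph{complete} product $\bigotimes_nH_n$. Their inner product is $\prod_n\langle h_n,g_n\rangle$, read as $0$ when this product does not converge unconditionally.

A \emph{$C_0$-sequence} is one with $\sum_n|1-\|h_n\||<\infty$. Two such sequences are \emph{equivalent} if $\sum_n|1-\langle h_n,g_n\rangle|<\infty$. For a $C_0$-sequence $\by=(y_n)$, the \emph{incomplete} product $\bigotimes_n^{\by}H_n$ is the closed span of the tensors $\otimes_nh_n$ with $(h_n)$ a $C_0$-sequence equivalent to $\by$. Every nonzero elementary tensor in this space is of that kind. Passing to an equivalent sequence, we may and do assume $\|y_n\|=1$. The tensors with $h_n=y_n$ for all large $n$ then span a dense subspace.

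Let $H$ be a complete or incomplete product, and let $F\subset\NN$ be finite. Regrouping the factors identifies $H$ unitarily with $H_F\otimes H^F$, where $H_F=\bigotimes_{n\in F}H_n$ and $H^F$ is the product of the same type over $\NN\setminus F$.

For $A_n\in\cL(H_n)$ and $A\in\cL(H)$, we say as in \cite{OT2} that $A$ is the \emph{tensor product} of the $A_n$ if, for every elementary tensor $\otimes_nh_n\in H$, the tensor $\otimes_nA_nh_n$ is defined and equals $A(\otimes_nh_n)$. We put $A_F:=\bigotimes_{n\in F}A_n$. A semigroup $\cT$ on $H$ is the tensor product of semigroups $\cT_n=(T_n(t))_{t\ge0}$ if $T(t)$ is the tensor product of the $T_n(t)$ for every $t$.

\subsection{The norm of an incomplete tensor product}

The following statement is contained in \cite[Section~6]{OT2}. The proof below does not rely on that paper.

\begin{lemma}\label{lem:norm}
Let $\cT$ be a nonzero semigroup on $H=\bigotimes_n^{\by}H_n$ which is the tensor product of semigroups $\cT_n$, and let $t\ge0$. Then
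\begin{equation}\label{eq:norm}
\|T(t)\|=\lim_{N\to\infty}\prod_{n\le N}\|T_n(t)\|.
\end{equation}
If $T(t)\ne0$, then $\sum_n\bigl|\log\|T_n(t)\|\bigr|<\infty$, and for every finite $F\subset\NN$ there is $T^F(t)\in\cL(H^F)$ with $T(t)=T_F(t)\otimes T^F(t)$.
\end{lemma}

\begin{proof}
In the first two steps, $A\ne0$ is a tensor product of operators $A_n$ on $H$.

\smallskip
\noindent\textbf{Step 1. Splitting off finitely many factors.}
For elementary tensors $\xi\in H_F$ and $\eta=\otimes_{n\notin F}h_n\in H^F$ with $A_F\xi\neq0$, we have
\[
A(\xi\otimes\eta)=A_F\xi\otimes\bigl(\otimes_{n\notin F}A_nh_n\bigr).
\]
Such a $\xi$ exists because no $A_n$ is zero. Fixing it, we see that $\eta\mapsto\otimes_{n\notin F}A_nh_n$ extends to a bounded operator $A^F$ on $H^F$. By density, $A=A_F\otimes A^F$.

\smallskip
\noindent\textbf{Step 2. The nonzero case.}
Some elementary tensor with $h_n=y_n$ for all large $n$ has a nonzero image under $A$. Hence $(A_ny_n)$ is a $C_0$-sequence equivalent to $\by$. The tails
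\[
y^N:=\otimes_{n>N}y_n,\qquad z^N:=\otimes_{n>N}A_ny_n
\]
therefore satisfy $\|z^N\|\to1$ and $\langle z^N,y^N\rangle\to1$, so that $\|z^N-y^N\|\to0$.

The subspaces $X_N:=H_1\otimes\dots\otimes H_N\otimes y^N$ increase and have dense union. Thus
\[
\|z^N\|\prod_{n\le N}\|A_n\|=\|A|_{X_N}\|\longrightarrow\|A\|,
\]
and $\sum_n\log\|A_n\|$ converges to $\log\|A\|$. This holds for every ordering of the factors, so the convergence is absolute. The lemma is proved when $T(t)\ne0$.

We also note that the operators $B_N:=I\otimes A^{\{1,\dots,N\}}$ tend strongly to $I$. Indeed, $\|B_N\|=\|A\|/\prod_{n\le N}\|A_n\|\to1$, and $\|B_N\zeta-\zeta\|=\|\zeta\|\,\|z^N-y^N\|$ for $\zeta\in X_N$.

\smallskip
\noindent\textbf{Step 3. The zero case.}
Let $T(t)=0$, and choose $j\in\NN$ with $A:=T(t/j)\ne0$. By Step~2, $B_N^j\to I$ strongly. So $(A^F)^j\ne0$ for $F=\{1,\dots,N\}$ with $N$ large. Since $0=A^j=T_F(t)\otimes(A^F)^j$, we get $T_n(t)=0$ for some $n$, and \eqref{eq:norm} holds.
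\end{proof}

\section{Similarity to contraction semigroups on infinite tensor products}\label{sec:split}

We first estimate the similarity constant of one factor of a tensor product, in terms which do not involve the choice of the factor. The splitting theorems then follow from this estimate and Lemma~\ref{lem:norm}.

\subsection{A uniform estimate for one factor}

\begin{proposition}\label{prop:factor}
Let $\mathcal U=(U(t))_{t\ge0}$ be a semigroup on $H\otimes K$ with $\cC(\mathcal U)\le C<\infty$ and $\|U(2\delta)\|\ge c$, where $\delta,c>0$. Suppose that
\[
U(t)=T(t)\otimes S(t),\qquad0\le t\le2\delta,
\]
where $S(t)\in\cL(K)$ and $\cT$ is a semigroup on $H$, locally bounded on $(0,\infty)$. Then
\[
\cC(e_d\cT)\le4C^{10}/c^3,\qquad\text{where } d:=-\delta^{-1}\log\|T(\delta)\|.
\]
\end{proposition}

\begin{proof}
Replacing $T(t)$ and $S(t)$ by $e^{dt}T(t)$ and $e^{-dt}S(t)$, we may assume $\|T(\delta)\|=1$ and $d=0$. Put $f(t):=\|T(t)\|$ and $g(t):=\|S(t)\|$. Since $\|U(t)\|\le C$ and $c\le\|U(2\delta-t)\|\,\|U(t)\|$, we have
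\begin{equation}\label{eq:fg}
c/C\le f(t)g(t)\le C,\qquad0\le t\le2\delta.
\end{equation}
In particular $T(t)\ne0$ on $[0,2\delta]$, so the semigroup laws of $\mathcal U$ and $\cT$ force $S(s+t)=S(s)S(t)$ for $s+t\le2\delta$.

\smallskip
\noindent\textbf{Step 1. Bounds on $[0,\delta]$.}
Let $L:=C^3/c$. For $s+t\le2\delta$, \eqref{eq:fg} gives
\begin{equation}\label{eq:reverse}
f(s)f(t)\le\frac{C^2}{g(s)g(t)}\le\frac{C^2}{g(s+t)}\le Lf(s+t).
\end{equation}
Taking $s=\delta$ and using the boundedness of $f$ on $[\delta,2\delta]$, we see that $M:=\sup_{[0,\delta]}f$ is finite. Since $f(\delta)=1$, we have $f\le M$ on $[0,2\delta]$. Now \eqref{eq:reverse} with $s=t$ gives $M^2\le LM$, that is, $M\le L$. Finally, $1\le f(s)f(\delta-s)$ and \eqref{eq:fg} imply
\[
g(s)\le Cf(\delta-s)\le CL,\qquad0\le s\le\delta.
\]

\smallskip
\noindent\textbf{Step 2. A Lyapunov family.}
By \eqref{eq:fg} there is a unit vector $u\in K$ with $\|S(\delta)u\|\ge c/(2C)$. From $\|S(\delta)u\|\le g(\delta-s)\|S(s)u\|$ we obtain
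\[
\frac{c}{2C^2L}\le\|S(s)u\|\le CL,\qquad0\le s\le\delta.
\]
By \eqref{eq:Q} there is a form $q$ on $H\otimes K$ with $\|\cdot\|^2\le q\le C^2\|\cdot\|^2$ and $q\circ U(t)\le q$ for all $t\ge0$. Put
\[
p_s(h):=q\bigl(h\otimes S(s)u\bigr),\qquad0<s\le\delta.
\]
This is a Lyapunov family for $\cT$, because $T(t)h\otimes S(s+t)u=U(t)\bigl(h\otimes S(s)u\bigr)$. Hence Proposition~\ref{prop:periodic} applies with $\tau=\delta$, $k=1$, $\|\cdot\|_2=\|\cdot\|$, $a=c/(2C^2L)$ and $b=C^2L$. As $c\le C\le C^4$, it gives
\[
\cC(\cT)\le2C^4L^2/c+2L^2\le4C^4L^2/c=4C^{10}/c^3.\qedhere
\]
\end{proof}

\subsection{Similarity on incomplete tensor products}

We can now prove the main theorem. Recall that a real sequence $(d_n)$ is balancing if it is absolutely summable with sum zero.

\begin{theorem}\label{thm:main}
Let $\by$ be a $C_0$-sequence for Hilbert spaces $(H_n)_{n\in\NN}$, and let $H=\bigotimes_n^{\by}H_n$. Let $\cT$ be a nonzero semigroup on $H$ which is the tensor product of semigroups $\cT_n\subset\cL(H_n)$, each locally bounded on $(0,\infty)$.
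\begin{enumerate}
\item[(i)] If $(d_n)$ is balancing and $\prod_n\cC(e_{d_n}\cT_n)<\infty$, then $\cT\in\SC(H)$, and $\cC(\cT)$ is at most this product.
\item[(ii)] If $\cT\in\SC(H)$, then there is a balancing sequence $(d_n)$ such that $e_{d_n}\cT_n\in\SC(H_n)$ for every $n$ and $\sup_n\cC(e_{d_n}\cT_n)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $C_n:=\cC(e_{d_n}\cT_n)$. By \eqref{eq:Q} there are $Q_n$ with $I\le Q_n\le C_n^2I$ and $T_n(t)^*Q_nT_n(t)\le e^{-2d_nt}Q_n$. The operators $G_N:=Q_1\otimes\dots\otimes Q_N\otimes I$ on $H$ increase strongly to an operator $G$ with $I\le G\le(\prod_nC_n)^2I$. If $T(t)\ne0$, then Lemma~\ref{lem:norm} gives
\[
T(t)^*G_NT(t)\le e^{-2(d_1+\dots+d_N)t}\,\bigl\|T^{\{1,\dots,N\}}(t)\bigr\|^2\,G_N .
\]
The scalar factor tends to $1$, by \eqref{eq:norm} and since $\sum_nd_n=0$. Hence $T(t)^*GT(t)\le G$. This is trivial when $T(t)=0$, so (i) follows from \eqref{eq:Q}.

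\smallskip
(ii) Let $C:=\cC(\cT)$. For $\delta>0$ with $T(2\delta)\ne0$, put
\[
a_n(\delta):=-\delta^{-1}\log\|T_n(\delta)\|.
\]
By Lemma~\ref{lem:norm}, this sequence is absolutely summable, with sum $-\delta^{-1}\log\|T(\delta)\|$. The same lemma, with $F=\{n\}$, allows us to apply Proposition~\ref{prop:factor}, and we get
\begin{equation}\label{eq:uniform}
\cC\bigl(e_{a_n(\delta)}\cT_n\bigr)\le\frac{4C^{10}}{\|T(2\delta)\|^3},\qquad n\in\NN.
\end{equation}
It remains to make the exponents sum to zero.

\smallskip
\noindent\textbf{Case 1. $\|T(\tau)\|<1$ for some $\tau>0$.}
Fix $\delta>0$ with $T(2\delta)\ne0$, and let $\rho_N:=\sum_{n>N}a_n(\delta)$. Since $\rho_N\to0$, \eqref{eq:norm} provides $N$ with $\prod_{n\le N}\|T_n(\tau)\|<e^{\tau\rho_N}$. Choose $\varepsilon>0$ such that $\prod_{n\le N}(\|T_n(\tau)\|+\varepsilon)=e^{\tau\rho_N}$, and set
\[
d_n:=\begin{cases}-\tau^{-1}\log\bigl(\|T_n(\tau)\|+\varepsilon\bigr),&n\le N,\\ a_n(\delta),&n>N.\end{cases}
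\]
Then $(d_n)$ is balancing. For $n>N$, the constants $\cC(e_{d_n}\cT_n)$ are uniformly bounded by \eqref{eq:uniform}. For $n\le N$, we have $e_{d_n}\cT_n\in\SQC(H_n)$ by \eqref{eq:uniform}, and $\|e^{d_n\tau}T_n(\tau)\|\le1$. Theorem~\ref{thm:single} shows that these finitely many constants are finite as well.

\smallskip
\noindent\textbf{Case 2. $\|T(t)\|\ge1$ for all $t>0$.}
Now every $\delta>0$ is admissible, and the right-hand side of \eqref{eq:uniform} is at most $4C^{10}$. By submultiplicativity, $a_n(2^j)$ increases with $j$ to some $d_n\in(-\infty,\infty]$. Since $1\le\|T(t)\|\le C$, we have $\sum_na_n(2^j)\to0$. Monotone convergence gives
\[
\sum_n\bigl(d_n-a_n(1)\bigr)=\lim_{j\to\infty}\sum_n\bigl(a_n(2^j)-a_n(1)\bigr)=-\sum_na_n(1),
\]
where all terms on the left are nonnegative. Thus every $d_n$ is finite and $(d_n)$ is balancing. By \eqref{eq:closed}, $\cC(e_{d_n}\cT_n)\le4C^{10}$ for all $n$.
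\end{proof}

\begin{remark}
Like \cite[Theorem~7.3]{OT2}, part (ii) asserts only a uniform bound, and we have not optimized it. In Case~2, the separate renorming used in \cite{OT2} gives the smaller value $C$.
\end{remark}

The quasi-contractive statement \cite[Theorem~7.4]{OT2} follows, as it does there, by rescaling one factor.

\begin{corollary}\label{cor:sqc}
In the setting of Theorem~\ref{thm:main}, if $\prod_n\cC(e_{d_n}\cT_n)<\infty$ for some real sequence $(d_n)\in\ell^1$, then $\cT\in\SQC(H)$. If $\cT\in\SQC(H)$, then $\sup_n\cC(e_{d_n}\cT_n)<\infty$ for some real sequence $(d_n)\in\ell^1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $e_d\cT$, the tensor product of $e_d\cT_1,\cT_2,\cT_3,\dots$. For the first claim take $d=\sum_nd_n$. For the second, take $d$ with $e_d\cT\in\SC(H)$.
\end{proof}

\subsection{Similarity on complete tensor products}

The reference sequence $\by$ entered the argument only through Lemma~\ref{lem:norm}. For complete products the norm formula is due to Nakagami \cite[Theorem~3.1]{Nak}. We include a short proof of it, and so recover \cite[Theorem~7.9]{OT2}.

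\begin{theorem}\label{thm:complete}
Theorem~\ref{thm:main} and Corollary~\ref{cor:sqc} remain true when $H$ is the complete product $\bigotimes_nH_n$.
\end{theorem}

\begin{proof}
It suffices to prove Lemma~\ref{lem:norm} for this $H$. Step~1 of its proof is unchanged. Let $A\in\cL(H)$ be the tensor product of operators $A_n$. If some $A_n$ is zero, then $A=0$ and the norm formula is trivial.

Otherwise, let $\varepsilon>0$ and choose unit vectors $h_n$ with $\|A_nh_n\|\ge e^{-\varepsilon2^{-n}}\|A_n\|$. Since $\otimes_nA_nh_n$ is defined, the product of the positive numbers $\|A_nh_n\|$ converges unconditionally to a finite value. Hence $\sum_n\log^+\|A_n\|<\infty$. So $P:=\prod_n\|A_n\|$ exists in $[0,\infty)$, and $\|A\|\ge e^{-\varepsilon}P$. Letting $\varepsilon\to0$ gives $\|A\|\ge P$.

If $P=0$, then $A$ annihilates every elementary tensor, and $A=0$. If $P>0$, then $\sum_n\bigl|\log\|A_n\|\bigr|<\infty$. Put $D_n:=A_n/\|A_n\|$, and define isometries $V_n,W_n:H_n\to H_n\oplus H_n$ by
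\[
V_nh:=\bigl(D_nh,\,(I-D_n^*D_n)^{1/2}h\bigr),\qquad W_nh:=(h,0).
\]
Acting factorwise, they preserve the inner products of elementary tensors, so they induce isometries $V,W:H\to\bigotimes_n(H_n\oplus H_n)$. Testing on elementary tensors gives $A=P\,W^*V$, whence $\|A\|\le P$.
\end{proof}

\end{document}
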